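# Identifiability of Logistic Block Structured Latent Variable Models with Finitely Many Items

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the logistic latent factor model with normal factors, the standard model of multidimensional item response theory. For a test of fixed length, its identifiability theory has been largely confined to the probit analogue. We prove a general result for the logistic link. If every item is linked to at least six others, then for almost every parameter the response distribution determines the intercepts and the entire matrix $\Lambda\Sigma\Lambda^\top$, including its diagonal. The conclusion is global, allows any number of factors, and covers block structured, bifactor, exploratory and multi-layer designs. Generic identifiability is therefore equivalent to generic rotational uniqueness. In particular, seven items identify an exploratory model of any given dimension up to rotation, so the Ledermann bound does not apply. Three neighbors per item suffice for local identifiability, and this number is optimal. As consequences, we obtain efficient likelihood inference and consistent selection of the latent structure at a fixed test length.

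## 1 Introduction

Latent factor models explain the dependence among many responses through a few unobserved variables. For binary responses, the usual specification combines a logistic link with normal factors and is fitted by marginal maximum likelihood (Bock and Aitkin, 1981; Reckase, 2009). The loadings often follow a block design, as in the following examples.

**Educational measurement.** Bifactor and two-tier models separate general abilities from abilities specific to a domain or a reading passage (Cai, 2010). A passage may carry only two or three items.

**Psychological assessment.** Short scales are administered to large samples and analyzed with correlated or higher-order factors.

**Ecology.** Presence–absence records of several species are modeled through shared latent gradients (Warton et al., 2015).

In such studies the number of items $J$ is set by the instrument, and only the sample size $N$ can be increased. Three basic problems remain in this regime.

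(i) The first is whether the response distribution determines the parameters. Chen, Li and Zhang (2020) treat the limit $J\to\infty$. Cui and Xu (2026a) characterize, through their $\mathcal M$-$\mathcal Q$ Condition, the block designs in which the *linear predictors* determine the parameters. With random factors and fixed $J$, however, the predictors are not recoverable. Fang et al. (2021) solve the problem for linear and probit bifactor models, and explicitly set the logistic link aside as more difficult. Li, Gibbons and Ročková (2023) also rely on the probit link, whose tetrachoric correlations reduce the question to algebra. The logistic link admits no such reduction.

(ii) The second is inference. The limit theory for loadings in Cui and Xu (2026a) requires $N=o(J^2)$, and the theory of marginal likelihood in Cui and Xu (2026b) requires $J$ to grow polynomially with $N$. Classical theory applies at fixed $J$, but it presupposes global identifiability and a nonsingular information matrix.

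(iii) The third is the choice among competing designs, which requires knowing that an incorrect design cannot reproduce the true distribution.

We address all three problems under one condition that can be read off the design. Theorem 2 shows that if every item is linked to at least six others, the response distribution generically determines the mean and covariance of the linear predictors. To our knowledge, it is the first global identifiability theorem at fixed $J$ for general multidimensional logistic designs. It identifies more than is possible under the linear or probit model, where unknown residual variances impose further restrictions (Ledermann, 1937; Anderson and Rubin, 1956; Bekker and ten Berge, 1997). Some assumption on the latent distribution is unavoidable: if it is left unspecified, identifiability fails for almost every parameter at every finite $J$ (Cui and Xu, 2026c; see also Haberman, 2005).

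Section 2 introduces the model and states the identifiability results. Section 3 presents the two properties of the response probabilities behind them. Section 4 treats estimation and model selection, and Section 5 concludes. All proofs are given in the Supplementary Material that follows the references.

**Notation.** Let $[J]=\{1,\dots,J\}$ and $\sigma(x)=e^x/(1+e^x)$. The indicator vector of $S\subseteq[J]$ is $\mathbf 1_S$, and $e_j$ is the $j$th unit vector. For a multi-index $n$, let $|n|=\sum_jn_j$ and $\operatorname{supp}n=\{j:n_j>0\}$. The *graph* of a symmetric matrix joins $j\ne l$ when its $(j,l)$ entry is nonzero. For a polynomial $c(\xi)$ in $\xi\in\mathbb R^J$, the operator $c(\partial)$ replaces each $\xi_j$ by $\partial/\partial\beta_j$.

## 2 Logistic Block Structured Latent Variable Model

### 2.1 Model Setup

Let $f\sim\mathcal N(0,\Sigma)$ be a $D$-dimensional factor and let $X=\beta+\Lambda f$. Given $X$, the responses $Y_1,\dots,Y_J$ are independent with $\mathbb P(Y_j=1\mid X)=\sigma(X_j)$. The law of $Y$ depends only on $\beta$ and $\Gamma=\Lambda\Sigma\Lambda^\top=(\gamma_{jl})$. By inclusion–exclusion, it is equivalent to the vector $m=(m_S)_{S\subseteq[J]}$, where

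$$m_S(\beta,\Gamma)=\mathbb P(Y_j=1\text{ for all }j\in S)=\mathbb E\prod_{j\in S}\sigma(X_j),\qquad X\sim\mathcal N(\beta,\Gamma).$$

**Definition 1 (Latent structure).** A *structure* is a polynomial map $\omega\mapsto\Gamma(\omega)$ from a nonempty open semialgebraic set $\Omega\subseteq\mathbb R^p$ to the positive semidefinite $J\times J$ matrices, whose image $\mathcal V$ is closed under $\Gamma\mapsto\Delta\Gamma\Delta$ for all positive diagonal $\Delta$. Its *dimension* is $\dim\mathcal V$, which equals the maximal rank of its Jacobian. Items $j\neq l$ are *linked*, or *neighbors*, if $\gamma_{jl}(\omega)$ is not identically zero.

The closure property holds whenever the nonzero loadings are free parameters. The intercepts are always free. Following the usage of Allman, Matias and Rhodes (2009), we say that a property holds *generically* if it holds for Lebesgue almost every $(\beta,\omega)$.

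**Example 1 (Block designs).** As in Cui and Xu (2026a), partition the items into blocks $\mathcal J_1,\dots,\mathcal J_K$. The items in $\mathcal J_k$ load freely on the factors in $\mathcal A_k\subseteq[D]$ and on no others; this pattern is denoted by $\mathcal Q$. The positive definite correlation matrix $\Sigma$ is free except for a prescribed zero pattern $\mathcal M$. Two items are linked if they share a factor or load on two factors that may be correlated. With a general factor, or with freely correlated factors, all pairs are linked.

**Example 2 (Exploratory model).** Here $\Sigma=I_D$ and $\Lambda$ is unrestricted. All pairs are linked, and the dimension is $JD-D(D-1)/2$ for $D\le J$.

**Example 3 (Multi-layer models).** Let $f=B\eta+\zeta$, with independent normal vectors $\eta$ and $\zeta$ and prescribed zero patterns in $\Lambda$ and $B$. Then $\Gamma$ is polynomial in the parameters. The same is true for any number of linear Gaussian layers.

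### 2.2 Model Identifiability

The first result is local and places no restriction on the alternative matrix.

**Theorem 1 (Local identifiability).** *Suppose every item has at least three neighbors. Then generically there is a constant $C$ such that*

$$\|\bar\beta-\beta\|+\|\bar\Gamma-\Gamma(\omega)\|\le C\,\|m(\bar\beta,\bar\Gamma)-m(\beta,\Gamma(\omega))\|$$

*for all $(\bar\beta,\bar\Gamma)$ near $(\beta,\Gamma(\omega))$ with $\bar\Gamma$ positive semidefinite. The number three cannot be replaced by two.*

Our main result is global.

**Theorem 2 (Global identifiability).** *Let $\mathcal V$ be a structure in which every item has at least six neighbors. Let $\bar{\mathcal V}$ be any structure with $\dim\bar{\mathcal V}\le\dim\mathcal V$, for instance $\mathcal V$ itself. Then generically, for all $\bar\beta\in\mathbb R^J$ and all $\bar\Gamma\in\bar{\mathcal V}$,*

$$m(\bar\beta,\bar\Gamma)=m(\beta,\Gamma(\omega))\quad\Longrightarrow\quad\bar\beta=\beta\ \text{ and }\ \bar\Gamma=\Gamma(\omega).$$

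Only the true parameter is required to be generic. The alternative may be degenerate and arbitrarily large. What remains is the noiseless problem of recovering $\omega$ from $\Gamma(\omega)$.

For block designs, consider the smallest family of subsets of $[D]$ that contains every $\mathcal A_k$ and is closed under two operations. The first is intersection. The second takes members $S_0,S_1,\dots,S_n$ to $S_0\setminus\bigcup_{i\ge1}S_i$, provided that $\mathcal M$ makes this set of factors uncorrelated with $\bigcup_{i\ge1}S_i$. The $\mathcal M$-$\mathcal Q$ Condition of Cui and Xu (2026a) requires that the family contain every singleton.

**Corollary 1 (Block designs).** *Suppose every item of a block design has at least six neighbors. Then $(\beta,\Lambda,\Sigma)$ is generically identifiable up to the signs of the factors if and only if $\Lambda\Sigma\Lambda^\top$ generically determines $(\Lambda,\Sigma)$ up to these signs. This is the case if the $\mathcal M$-$\mathcal Q$ Condition holds and $|\mathcal J_k|\ge|\mathcal A_k|$ for all $k$.*

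**Corollary 2 (Exploratory model).** *For $J\ge7$ and every $D$, the exploratory model is generically identifiable up to an orthogonal rotation of $\Lambda$.*

**Remark 1 (Comparison with the probit link).** The probit law depends only on the $J(J+1)/2$ numbers $\beta_j/(1+\gamma_{jj})^{1/2}$ and $\gamma_{jl}/\{(1+\gamma_{jj})(1+\gamma_{ll})\}^{1/2}$. For $D\le J$, the exploratory probit model is therefore unidentifiable once $(J-D)^2<J+D$, which is the Ledermann bound. Similarly, in a probit bifactor model, the two standardized group loadings of a two-item group enter the law only through their product. By Corollary 1, every logistic bifactor model with at least seven items, at least two groups, and at least two items per group is generically identifiable.

**Remark 2 (Ordinal items and booklets).** The results extend to the logistic graded response model. Dichotomizing each item identifies $\Gamma$, and the univariate margins then identify all thresholds. Theorem 2 also applies to any subset of items within which the neighbor condition holds, such as a test booklet.

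## 3 Local Independence and Global Rigidity of the Response Probabilities

Write $\gamma_{jl}=t_jt_l\rho_{jl}$, where $R=(\rho_{jl})$ is a correlation matrix. Let $\theta_j=(\beta_j,t_j)\in\Theta:=\mathbb R\times(0,\infty)$. We first give an informal summary of the proof of Theorem 2.

(i) If identifiability fails on a set of positive measure, there is a nontrivial local analytic change of parameters that preserves $m$.

(ii) The model remains locally identifiable after any one item is deleted. This forces the change of parameters to act item by item.

(iii) The probabilities satisfy a Gaussian integration-by-parts equation. In the alternative parameters it becomes a fourth-order differential relation, which must be trivial. The change of parameters is then affine in each intercept, and the logistic tails force it to be the identity.

Deleting one item recalls the row-deletion argument of Anderson and Rubin (1956). The passage from a local property to generic global uniqueness parallels Casarotti and Mella (2023) for secant varieties, although our model is not algebraic. Step (iii) is in the spirit of symmetry analysis for differential equations (Olver, 1993).

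### 3.1 Local Independence

Perturbations of $(\beta,\Gamma)$ act on $m$ as differential operators of order at most two in $\beta$. The following result shows that these operators act independently, even when $R$ is singular.

**Proposition 1.** *Let $R$ be a correlation matrix whose graph has minimum degree at least three. For almost every $\theta\in\Theta^J$, the only polynomial $c$ of degree at most two with $c(\partial)m_S=0$ for all $S\subseteq[J]$ is $c=0$.*

### 3.2 Global Rigidity

The same statement for degree four is false for short tests, since there are more monomials than probabilities. The key observation is that the relation in step (iii) has coefficients that each involve only a few items.

**Proposition 2.** *Let $R$ be a correlation matrix whose graph has minimum degree at least six, and let $O=\prod_jO_j$ with each $O_j\subseteq\Theta$ nonempty and open. Let*

$$c(\theta;\xi)=\sum_{|n|\le4,\ n_1\ge1}c_n(\theta)\,\xi^n,$$

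*where each $c_n$ is continuous and depends only on $(\theta_j)_{j\in\operatorname{supp}n}$. If $c(\theta;\partial)m_S=0$ at $(\theta,R)$ for all $S\subseteq[J]$ and all $\theta\in O$, then $c\equiv0$.*

Here the coefficients are not differentiated. Both propositions are proved by sending the intercepts to $-\infty$, where the logistic integrals become explicit exponentials. Analyticity then carries the conclusion back to almost every parameter value.

## 4 Estimation Consistency and Statistical Inference

Let $\ell_N$ be the marginal log-likelihood of $N$ independent response vectors. Throughout this section $J$ is fixed and $N\to\infty$.

**Theorem 3 (Inference and model selection).** *Suppose every item of the true structure $\mathcal V$ has at least six neighbors. The following hold for almost every true parameter $\psi^*=(\beta^*,\omega^*)$.*

*(a) Let the structure be a block design satisfying the equivalent conditions of Corollary 1. Let $\hat\psi$ maximize $\ell_N$ over a compact, sign-invariant parameter set with $\psi^*$ in its interior. Then the Fisher information $I(\psi^*)$ is nonsingular and, after the signs of the factors are aligned,*

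$$\sqrt N(\hat\psi-\psi^*)\overset{d}{\to}\mathcal N\big(0,I(\psi^*)^{-1}\big).$$

*(b) Fix finitely many candidate structures with compact parameter sets, one of which is $\mathcal V$ with a set containing $\psi^*$. Select the candidate $\bar{\mathcal V}$ minimizing $-2\max\ell_N+(J+\dim\bar{\mathcal V})\log N$. With probability tending to one, the selected structure has the same Zariski closure as $\mathcal V$.*

Part (a) gives efficient inference on the loadings with no growth condition linking $N$ and $J$. In part (b), the selected structure imposes exactly the same polynomial equations on $\Gamma$ as the true one. In particular it has the same generic rank, so the number of factors, measured by the rank of $\Gamma$, is recovered.

## 5 Conclusion

For logistic latent variable models with normal factors and at least six neighbors per item, rotation is generically the only obstacle to identifiability. This places likelihood inference for a wide class of block designs on a rigorous footing at fixed test length.

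Several questions remain. First, the results are generic, and we do not describe the exceptional null set. Second, for minimum degree three, four or five we prove only local identifiability. Third, competing structures of larger dimension are excluded only locally. Finally, the logistic and probit curves are numerically close, so a parameter identified only under the logistic link may require a very large sample and may be sensitive to misspecification. Quantifying this is a natural next step.

---

# Supplementary Material

## S1 Preliminaries

We repeatedly use the fact that a nonzero real analytic function on a connected manifold vanishes only on a null set.

**Lemma 1.** *(a) Along a $C^1$ path $(\beta,\Gamma)$ with $\Gamma$ positive semidefinite, the derivative of $m_S$ is $(\dot\beta^\top\partial+\frac12\partial^\top\dot\Gamma\partial)m_S$. The same formula holds for every $\beta$-derivative of $m_S$.*

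*(b) If $m(\beta,\Gamma)=m(\bar\beta,\bar\Gamma)$, then $\Gamma$ and $\bar\Gamma$ have the same graph. If they also have the same diagonal, then $(\beta,\Gamma)=(\bar\beta,\bar\Gamma)$.*

*Proof.* The Gaussian differentiation formula (Price, 1958) gives

$$m_S(\bar\beta,\bar\Gamma)-m_S(\beta,\Gamma)=\int_0^1\Big\{(\bar\beta-\beta)^\top\partial+\tfrac12\partial^\top(\bar\Gamma-\Gamma)\partial\Big\}m_S(\beta_s,\Gamma_s)\,ds,\tag{S1}$$

where $(\beta_s,\Gamma_s)$ runs along the segment between the two points. All derivatives of $\sigma$ are bounded. Hence (S1) extends to singular matrices by adding $\epsilon I$ and letting $\epsilon\to0$, and it also holds for the $\beta$-derivatives of $m_S$. This proves (a).

For (b), $m_{\{j\}}$ is strictly increasing in $\beta_j$. Moreover, $m_{\{j,l\}}$ has derivative $\mathbb E\,\sigma'(X_j)\sigma'(X_l)>0$ in $\gamma_{jl}$, and equals $m_{\{j\}}m_{\{l\}}$ at $\gamma_{jl}=0$. Both claims follow. ∎

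**Strata.** The correlation matrices in a structure $\mathcal V$ form a semialgebraic set. By semialgebraic stratification (Bochnak, Coste and Roy, 1998, Chapter 9), this set is a finite disjoint union of connected analytic manifolds $\mathcal R$, on each of which every entry and every principal minor is either identically zero or nowhere zero. We call $\mathcal S=\Theta^J\times\mathcal R$ a *stratum* and identify its points with pairs $(\beta,\Gamma)$. By the closure property in Definition 1, the strata partition the pairs in $\mathbb R^J\times\mathcal V$ with positive diagonal. Their dimensions are at most $\nu:=J+\dim\mathcal V$.

Suppose every item has a neighbor. Outside a null set, $\Gamma(\omega)$ has positive diagonal, its graph consists of all linked pairs, and $(\beta,\omega)\mapsto(\beta,\Gamma(\omega))$ is locally a submersion onto a $\nu$-dimensional manifold. Hence sets of $\nu$-dimensional Hausdorff measure zero have null preimages. To prove a generic statement, it therefore suffices to prove it almost everywhere on each $\nu$-dimensional stratum with that graph.

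**Lemma 2.** *Each $m_S$ is real analytic on each stratum. It is also real analytic in $\theta\in\Theta^J$ for any fixed correlation matrix $R$.*

*Proof.* The second claim is the case where $\mathcal R$ is a single point. Let $h$ be the common rank of the matrices in $\mathcal R$. Choose $B\subseteq[J]$ with $|B|=h$ and $R_{BB}$ nonsingular. The matrix $A=R_{[J],B}R_{BB}^{-1/2}$, with rows $a_j^\top$, is analytic in $R$ and satisfies $AA^\top=R$.

The squares of the $h\times h$ minors of $A$ are principal minors of $R$, so their signs are locally constant on $\mathcal R$. These signs determine the sign vectors of all faces of the hyperplane arrangement $\{a_j^\top z=0\}$ in $\mathbb R^h$ (Björner et al., 1999, Chapter 3). Each ray of the arrangement has a generator formed from cofactors of $A$, which is analytic in $R$. Assign to each nonzero face the sum of the generators of its extreme rays. The maximal chains of nonzero faces then give finitely many invertible matrices $Z$, locally analytic in $R$, whose cones $Z\mathbb R_+^h$ tile $\mathbb R^h$ up to a null set. This is the barycentric subdivision. Thus

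$$m_S=\sum_Z\frac{|\det Z|}{(2\pi)^{h/2}}\int_{\mathbb R_+^h}\prod_{j\in S}\sigma\Big(\beta_j+\sum_i\alpha_{ji}w_i\Big)e^{-w^\top Z^\top Zw/2}\,dw,\qquad\alpha_{ji}=t_j(AZ)_{ji}.$$

For each $j$, every $\alpha_{ji}$ is either identically zero or nowhere zero, and the nonzero ones have the same sign.

Now complexify the local coordinates. Given $\epsilon>0$, in a small complex neighborhood we have $|\operatorname{Im}\sum_i\alpha_{ji}w_i|\le\epsilon|\operatorname{Re}\sum_i\alpha_{ji}w_i|$ for all $w\in\mathbb R_+^h$. For small $\epsilon$, the arguments of $\sigma$ therefore stay in $\{z:|\operatorname{Im}z|<1+|\operatorname{Re}z|\}$, where $\sigma$ is holomorphic and bounded. The real part of $Z^\top Z$ remains positive definite. The integrals converge uniformly and are holomorphic. ∎

Let $(\xi)_n=\prod_j\xi_j(\xi_j-1)\cdots(\xi_j-n_j+1)$. These polynomials form a basis, and $\xi^n$ is a linear combination of polynomials $(\xi)_{n'}$ with $n'\le n$ and $\operatorname{supp}n'=\operatorname{supp}n$. Define $r(n)$ by $r(n)_j=\max(n_j-1,0)$.

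**Lemma 3.** *Fix $\Gamma$, and put $\varphi(u)=\exp(u^\top\beta+\frac12u^\top\Gamma u)$ and $\kappa_n=\prod_{j\in\operatorname{supp}n}(-1)^{n_j-1}n_j!$. As all coordinates of $\beta$ tend to $-\infty$,*

$$\frac{(\partial)_nm_S}{\varphi(\mathbf 1_S)\,\kappa_n\,\varphi(r(n))}\longrightarrow\mathbb 1\{\operatorname{supp}n\subseteq S\}\exp\{r(n)^\top\Gamma\mathbf 1_S\}.$$

*Proof.* The left side is zero unless $\operatorname{supp}n\subseteq S$. With $z=e^x$, the univariate operator $(\partial)_a$ equals $z^a(d/dz)^a$. Hence, for $a\ge1$,

$$(\partial)_a\sigma(x)=(-1)^{a-1}a!\,e^{ax}(1+e^x)^{-a-1}.$$

Dominated convergence gives $(\partial)_nm_S\sim\kappa_n\varphi(\mathbf 1_S+r(n))$. Finally, $\varphi(u+u')=\varphi(u)\varphi(u')e^{u^\top\Gamma u'}$. ∎

## S2 Proofs of Proposition 1 and Theorem 1

*Proof of Proposition 1.* The equation for $S=\varnothing$ gives $c(0)=0$. It remains to show that the matrix with entries $(\partial)_nm_S$, for $S\neq\varnothing$ and $1\le|n|\le2$, has full column rank for almost every $\theta$. By Lemma 2, one value of $\theta$ suffices. The normalization in Lemma 3 only rescales rows and columns, so it suffices to find $t$ for which the limit matrix has full column rank.

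Put $w_{jl}=e^{\gamma_{jl}}-1$. After absorbing constants, a kernel vector of the limit matrix gives

$$\sum_{T\subseteq S,\ 1\le|T|\le2}a_T+\sum_{j\in S}d_j\prod_{l\in S\setminus\{j\}}(1+w_{jl})=0\qquad\text{for all }S.$$

Möbius inversion at a triple $\{j,k,l\}$ yields

$$d_jw_{jk}w_{jl}+d_kw_{jk}w_{kl}+d_lw_{jl}w_{kl}=0.\tag{S2}$$

If $j$ has two neighbors that are not adjacent to each other, (S2) gives $d_j=0$. Otherwise $j$ lies in a clique of size four, say $\{1,2,3,4\}$. Divide each of the four equations (S2) in this clique by $w_{jk}w_{jl}w_{kl}$. The resulting system has a symmetric matrix with zero diagonal, and its determinant is

$$x^2+y^2+z^2-2xy-2xz-2yz,\qquad x=\frac1{w_{12}w_{34}},\quad y=\frac1{w_{13}w_{24}},\quad z=\frac1{w_{14}w_{23}}.$$

Choose $t_2,t_3,t_4>0$ so that neither $\rho_{13}t_3$ nor $\rho_{14}t_4$ is an integer multiple of $\rho_{12}t_2$. At the complex value $t_1=2\pi\mathrm i/(\rho_{12}t_2)$, the function $x$ has a pole while $y$ and $z$ are finite. The determinant is thus not identically zero, so it is nonzero for almost every positive $t$. For almost every $t$ we conclude that all $d_j$ vanish. Möbius inversion then gives $a_T=0$ for all $T$. ∎

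*Proof of Theorem 1.* By Proposition 1 and Fubini's theorem, the linear map $(\dot\beta,\dot\Gamma)\mapsto(\dot\beta^\top\partial+\frac12\partial^\top\dot\Gamma\partial)m$ is generically injective. The stated inequality follows from (S1) and continuity of the derivatives.

For sharpness, take the exploratory model with $J=3$ and $D=2$, where each item has two neighbors. Its top strata have dimension eight, while $m$ has seven nonconstant coordinates. By Lemma 2 and the constant rank theorem, the fiber of $m$ through almost every point has positive dimension. ∎

## S3 Proof of Proposition 2

We first separate exponential factors on a finite set.

**Lemma 4.** *Let $\mathcal Z$ be a finite set, let $w:\mathcal Z\to\mathbb R$ be injective, and let $W_0$ and $W_1\neq\{0\}$ be subspaces of $\mathbb R^{\mathcal Z}$. Suppose every nonzero element of $W_1$ is nonzero at more than $\dim W_0+1$ points. Then for all but countably many real $x$, the equation*

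$$f_0+e^{xw}f_1+a\,e^{2xw}=0,\qquad f_0\in W_0,\ f_1\in W_1,\ a\in\mathbb R,$$

*has only the zero solution.*

*Proof.* The claim is that a matrix with entries analytic in $x$ has full column rank, so it suffices to prove it for large $x$. Order $\mathcal Z$ by increasing $w$. Let $I$ be the set of points at which evaluation on $W_0$ is not a linear combination of the evaluations at earlier points. Then $|I|=\dim W_0$.

For each $z\notin I$, there is a fixed linear functional that annihilates $W_0$, has coefficient one at $z$, and otherwise involves only earlier points. Apply it to the equation and divide by $e^{xw(z)}$. As $x\to\infty$, uniformly over solutions,

$$f_1(z)+o(1)\|f_1\|+a\,e^{xw(z)}\{1+o(1)\}=0.$$

At the last point $z^*$ outside $I$, this gives $|a|e^{xw(z^*)}=O(\|f_1\|)$. At every other $z\notin I$, it then gives $f_1(z)=o(1)\|f_1\|$. By hypothesis, restriction to $\mathcal Z\setminus(I\cup\{z^*\})$ is injective on $W_1$. Hence $f_1=0$ for large $x$, and then $a=0$ and $f_0=0$. ∎

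*Proof of Proposition 2.* Expand $c$ in the basis $(\xi)_n$. The new coefficients, still denoted by $c_n$, satisfy the same hypotheses.

**Step 1: Reduction to a finite system.** Let $g=40J$. A *grid* consists of one point $\theta_1\in\Theta$ and, for each $k\ge2$, points $\theta_k^1,\dots,\theta_k^{g-1}\in\Theta$. Consider the following linear system. Its unknowns are the values of the $c_n$ at all choices of grid points for the items in $\operatorname{supp}n$. It has one equation $\sum_nc_n(\partial)_nm_S=0$ for each $S\ni1$ and each choice of grid points for the items in $S$.

The matrix of this system is analytic in the grid. If it has full column rank for one grid, it does so for almost every grid. Applying this to grids inside $O$ shows that each $c_n$ vanishes on a dense set, and hence everywhere on $O$.

Send all intercepts of the grid to $-\infty$. In Lemma 3, the factor $\varphi(\mathbf 1_S)$ depends only on the equation, and $\kappa_n\varphi(r(n))$ depends only on the unknown. It therefore suffices to show that the limit system has only the zero solution for almost every choice of the slopes $t_1$ and $t_k^i$. We may assume that the slopes are distinct.

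Let $\mathcal X_k=\{0,t_k^1,\dots,t_k^{g-1}\}$, where the value $0$ records that $k\notin S$. Fix $x_1=t_1$, and let $(x_2,\dots,x_J)$ range over $\prod_{k\ge2}\mathcal X_k$. Set $c_n(x)=0$ whenever $x_k=0$ for some $k\in\operatorname{supp}n$. The limit system is

$$\sum_rP_r(x)\prod_{k=1}^JH_k(x)^{r_k}=0,\qquad H_k(x)=\exp\Big(x_k\sum_{l=1}^J\rho_{kl}x_l\Big),\qquad P_r=\sum_{n:\,r(n)=r}c_n.\tag{S3}$$

It suffices to prove that every $P_r$ vanishes. Indeed, for given $r$, the index $n$ is determined by its support. Setting the coordinates outside that support to zero then gives $c_n=0$ by induction on the size of the support.

Say that a function has *order at most $a$* if it is a sum of functions that each depend on at most $a$ of the varying coordinates. Since $|n|\le4$ and $n_1\ge1$, exactly $3J+1$ values of $r$ occur:

- For $r=ie_1$ with $0\le i\le3$, the function $P_r$ has order at most $3-i$.
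- For $r=e_k$ with $k\ge2$, it has order at most one once $x_k$ is fixed.
- For $r=e_1+e_k$ and $r=2e_k$ with $k\ge2$, it depends only on $x_k$.

**Step 2: The terms with $r_k>0$ for some $k\ge2$.** Fix $k\ge2$, and let $L$ be a set of five neighbors of $k$ other than item 1. Fix $x_k\neq0$, since the terms in question vanish when $x_k=0$. Freeze the coordinates outside $L\cup\{k\}$ at arbitrary grid values, and regard (S3) as an equation on $\mathcal Z=\prod_{l\in L}\mathcal X_l$.

On $\mathcal Z$, the function $H_k$ is a positive constant times $e^{x_kw}$, where $w=\sum_{l\in L}\rho_{kl}x_l$. For almost every grid, $w$ is injective. Also, $H_1$ is a positive constant times $E=\prod_{l\in L}e^{\rho_{1l}t_1x_l}$.

Let $\mathcal O_a$ be the space of functions of order at most $a$ on $\mathcal Z$, and define

$$W_0=\sum_{r:\,r_k=0}\Big(\prod_lH_l^{r_l}\Big)\Big|_{x_k=0}\cdot\mathcal O_3,\qquad W_1=\mathcal O_1+\mathbb RE.$$

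Neither space depends on $x_k$, and $\dim W_0\le10(3J+1)g^3<g^4-1$.

Every term of (S3) with $r_k=0$ lies in $W_0$. To see this, note that replacing $x_k$ by zero changes $\prod_lH_l^{r_l}$ by the factor $\exp(x_k\sum_lr_l\rho_{lk}x_l)$. If $r=ie_1$, this factor is constant on $\mathcal Z$. Otherwise it depends on at most one coordinate, and $P_r$ has order at most two.

Next, every nonzero $f=f'+aE\in W_1$, with $f'\in\mathcal O_1$, is nonzero at $g^4$ or more points. There are two cases.

- Suppose $a\neq0$ and $E$ depends on at least two coordinates. The mixed difference of $f$ over each $2\times2$ square in two such coordinates is nonzero. Hence $f$ is nonzero on at least a quarter of the $g^5$ points.
- Otherwise $f\in\mathcal O_1$. Then $f$ is either a nonzero constant, or is nonconstant along each of the $g^4$ lines in some coordinate direction.

Lemma 4 therefore applies to (S3) on $\mathcal Z$, for all but countably many values of $x_k$. There are finitely many choices of $k$, of the index of $x_k$, and of the frozen indices. By Fubini's theorem, for almost every grid we obtain

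$$P_{2e_k}=0\qquad\text{and}\qquad P_{e_k}+P_{e_1+e_k}H_1=0$$

on the whole grid, for every $k\ge2$. Now fix $x_k$ and take a mixed difference in two neighbors of item 1 other than $k$. This annihilates $P_{e_k}$ but not $H_1$. Hence $P_{e_1+e_k}=0$, and then $P_{e_k}=0$.

**Step 3: The remaining terms.** We are left with $\sum_{i=0}^3P_{ie_1}H_1^i=0$. Let $L$ now be a set of six neighbors of item 1, and freeze the other coordinates. Then $H_1$ is a constant times $\prod_{l\in L}E_l$, where $E_l=e^{\rho_{1l}t_1x_l}$ is injective on $\mathcal X_l$. By the Vandermonde determinant, $1,E_l,E_l^2,E_l^3$ are linearly independent. Extend them to a basis of $\mathbb R^{\mathcal X_l}$ and use the tensor product basis.

Since $P_{ie_1}$ has order at most $3-i$, the function $P_{ie_1}H_1^i$ involves only basis tensors whose $l$th factor is $E_l^i$ for at least $3+i$ of the six indices $l$. For $i\neq i'$ we have $(3+i)+(3+i')>6$. Thus no basis tensor occurs in two of the four terms, and each term vanishes. ∎

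## S4 Proof of Theorem 2

Let $\mathcal S$ be a stratum of $\mathcal V$ of dimension $\nu=J+\dim\mathcal V$ whose graph has minimum degree at least six. By Lemma 1(b), an alternative with the same law has the same graph. In particular it has positive diagonal, so it lies in a stratum $\bar{\mathcal S}$ of $\bar{\mathcal V}$ with that graph and with $\dim\bar{\mathcal S}\le\nu$. There are finitely many such strata.

Suppose, for a contradiction, that for one of them there is a non-null set of points $x\in\mathcal S$ that admit some $\bar x\in\bar{\mathcal S}$ with $\bar x\neq x$ and $m(\bar x)=m(x)$.

**Step 1: An analytic change of parameters.** By Proposition 1 and Lemma 1(a), $m$ is an immersion almost everywhere on $\mathcal S$. By the area formula (Federer, 1969, Section 3.2), the points of $\bar{\mathcal S}$ where $dm$ has rank below $\nu$ have an image of $\nu$-dimensional Hausdorff measure zero. An immersion is locally bi-Lipschitz, so the preimage of this image in $\mathcal S$ is null. Hence $\dim\bar{\mathcal S}=\nu$, and we may assume that $m$ is an immersion at both $x$ and $\bar x$.

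By a countable covering argument, there are relatively open sets $U\subseteq\mathcal S$ and $\bar U\subseteq\bar{\mathcal S}$, disjoint as sets of pairs $(\beta,\Gamma)$, with three properties:

- $m$ is an immersion on $U$.
- For some projection $\pi$ onto $\nu$ coordinates, $\pi\circ m$ is an analytic diffeomorphism from $\bar U$ onto an open set.
- The set $\{x\in U:m(x)\in m(\bar U)\}$ is not null.

The map $\phi=(\pi\circ m|_{\bar U})^{-1}\circ\pi\circ m$ is analytic on an open subset of $U$, and $m\circ\phi-m$ vanishes on a non-null set. It therefore vanishes on a connected component. After shrinking $U$,

$$m\circ\phi=m\quad\text{on }U,\qquad\phi(U)\cap U=\varnothing.\tag{S4}$$

Since $dm$ is injective on $U$, so is $d\phi$, and we may take $\phi$ to be a diffeomorphism onto an open subset of $\bar{\mathcal S}$. Write $(\bar\beta,\bar\Gamma)=\phi(\beta,\Gamma)$, with corresponding coordinates $(\bar\theta,\bar R)$.

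Deleting one item leaves a graph of minimum degree at least five. For each such subtest, the conclusion of Proposition 1 holds on an open subset of full measure in each of the two strata. Shrinking $U$ again, we may assume that it holds for all these subtests throughout $U$ and $\phi(U)$.

**Step 2: The change acts item by item.** Fix $l\in[J]$ and put $A=[J]\setminus\{l\}$. At each point of $U$, let $K_l$ be the kernel of the differential of $(m_S)_{S\subseteq A}$. Apply Proposition 1 to the subtest $A$ on both sides of (S4). This gives

$$K_l=\ker d(\beta_A,\Gamma_{AA})=\ker d(\bar\beta_A,\bar\Gamma_{AA}).$$

Say that a smooth function $F$ on $U$ *ignores $l$* if $dF$ vanishes on $K_l$. Such functions form an algebra, and they have the following properties.

(F1) The entries of $\theta_A$, $\Gamma_{AA}$, $\bar\beta_A$ and $\bar\Gamma_{AA}$ ignore $l$.

(F2) If $F$ ignores $l$, then $\partial F/\partial\theta_l=0$ in the coordinates $(\theta,R)$, and every partial derivative of $F$ with respect to $\theta$ ignores $l$. Indeed, $K_l$ is spanned by the two $\theta_l$-directions and by the tangent vectors $\dot R$ to $\mathcal R$ with $\dot R_{AA}=0$. This description does not involve $\theta$.

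(F3) If $F$ ignores $l$, then $\partial F/\partial\bar\theta_l=0$ in the coordinates $(\bar\theta,\bar R)$. Indeed, the two $\bar\theta_l$-directions lie in $K_l$.

**Step 3: Transporting a differential equation.** In the coordinates $(\theta,R)$, let $D_k=\partial/\partial\beta_k$ and $T=t_1\,\partial/\partial t_1$. Lemma 1(a) gives

$$Tm_S=\sum_{k=1}^J\gamma_{1k}D_1D_km_S.\tag{S5}$$

Consider the polynomial $q(\xi)=\bar\beta^\top\xi+\frac12\xi^\top\bar\Gamma\xi$, whose coefficients are functions on $U$. Let $V$ be a vector field on $U$, and let $p(\xi)$ be a polynomial with smooth coefficients. By Lemma 1(a),

$$V\big[p(\partial)m_S|_{\phi(x)}\big]=(Vp+p\,Vq)(\partial)\,m_S|_{\phi(x)},$$

where $V$ acts on polynomials coefficientwise. Combining this with (S4) and (S5), we obtain $c(\partial)m_S=0$ at $\phi(x)$ for every $S$ and every $x\in U$, where

$$c=Tq-\sum_{k=1}^J\gamma_{1k}\big(D_1D_kq+D_1q\cdot D_kq\big).\tag{S6}$$

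This polynomial has degree at most four. We check the other hypotheses of Proposition 2.

By (F1), the coefficients of $q|_{\xi_l=0}$ ignore $l$. For $l=1$, (F2) shows that $T$ and $D_1$ annihilate them, so $c|_{\xi_1=0}=0$. For $l\neq1$, the term $k=l$ of (S6) vanishes at $\xi_l=0$. By (F1) and (F2), all remaining coefficients of $c|_{\xi_l=0}$ ignore $l$.

Now fix $\bar R$ and let $\bar\theta$ range over a small box. By (F3), the coefficient of $\xi^n$ in $c$ depends only on $(\bar\theta_j)_{j\in\operatorname{supp}n}$. Proposition 2, applied to $\bar R$, gives $c\equiv0$ on $U$.

**Step 4: The change is the identity.** Write $b=\beta_1$, $v=t_1^2$, $\bar b=\bar\beta_1$ and $\bar v=\bar\gamma_{11}$. Hold all other coordinates fixed and let $(b,v)$ range over a small rectangle. At $\xi=se_1$ we have $q=\bar bs+\bar vs^2/2$, and $D_kq=0$ for $k\neq1$ by (F1) and (F2). Since $T=2v\,\partial/\partial v$, the identity $c=0$ becomes

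$$2q_v=q_{bb}+q_b^2.$$

The coefficient of $s^4$ gives $\bar v_b=0$. The coefficient of $s^2$ then gives $\bar b_b^{\,2}=\bar v_v$, which does not depend on $b$. Thus, for fixed $v$, the value $\bar v$ is constant and $\bar b=\alpha b+\tau$ for constants $\alpha$ and $\tau$.

Let $u(b,v)=\mathbb E\,\sigma(b+\sqrt vZ)$ with $Z$ standard normal. The equation for $S=\{1\}$ in (S4) reads

$$u(b,v)=u(\alpha b+\tau,\bar v).$$

It holds for $b$ in an interval, and hence for all real $b$ by analyticity. Monotonicity gives $\alpha>0$. As $b\to-\infty$, we have $u(b,v)\sim e^{b+v/2}$. Hence $\alpha=1$ and $\tau+\bar v/2=v/2$. Since $1-u(b,v)=u(-b,v)$, the limit $b\to+\infty$ gives $-\tau+\bar v/2=v/2$. Therefore $\bar v=v$.

Steps 3 and 4 apply with any item in place of item 1, so $\bar\Gamma$ and $\Gamma$ have the same diagonal on $U$. By Lemma 1(b), $\phi(x)=x$. This contradicts (S4). ∎

## S5 Proofs of the Corollaries and Theorem 3

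*Proof of Corollary 1.* The law depends only on $(\beta,\Gamma)$, which gives necessity. Theorem 2 with $\bar{\mathcal V}=\mathcal V$ gives sufficiency.

The last statement is the population form of the sufficiency part of Theorem 1 in Cui and Xu (2026a). We include a proof for completeness. Generically, each block $\Lambda_{\mathcal J_k,\mathcal A_k}$ has full column rank. Every factor belongs to some $\mathcal A_k$, so $\Lambda$ has rank $D$. Suppose $(\bar\Lambda,\bar\Sigma)$ follows the same design and gives the same $\Gamma$. Comparing ranks shows that $\bar\Lambda$ and its blocks also have full column rank. Hence there is an invertible linear transform $\bar f$ of $f$, with covariance $\bar\Sigma$, such that $\bar\Lambda\bar f=\Lambda f$.

Call $S\subseteq[D]$ *determined* if $(f_d)_{d\in S}$ and $(\bar f_d)_{d\in S}$ span the same space of random variables. Each $\mathcal A_k$ is determined, since both spans equal that of $(X_j-\beta_j)_{j\in\mathcal J_k}$. By linear independence of the factors, intersections and unions of determined sets are determined. In the second operation of the $\mathcal M$-$\mathcal Q$ Condition, the span for $S_0\setminus\bigcup_iS_i$ is the orthogonal complement of the span for $S_0\cap\bigcup_iS_i$ within the span for $S_0$. This holds for both $f$ and $\bar f$, so that operation also preserves determined sets. Every singleton is therefore determined, and unit variances give $\bar f_d=\pm f_d$. ∎

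*Proof of Corollary 2.* Each item has $J-1\ge6$ neighbors, so Theorem 2 identifies $\beta$ and $\Lambda\Lambda^\top$. Two $J\times D$ matrices with the same value of $\Lambda\Lambda^\top$ differ by an orthogonal matrix. ∎

*Proof of Theorem 3.* The data are multinomial, with cell probabilities that are positive and smooth in the parameters. Thus $N^{-1}\ell_N$ converges to its expectation uniformly on compact sets.

(a) By Corollary 1, this expectation is generically maximized only at the sign changes of $\psi^*$. This gives consistency. The Jacobian of $\omega\mapsto\Gamma(\omega)$ is generically injective, since otherwise the constant rank theorem would give fibers of positive dimension through almost every point. By Theorem 1, the Jacobian of the cell probabilities is then generically injective, so $I(\psi^*)$ is nonsingular. Asymptotic normality follows from the standard theorem for consistent maximum likelihood estimators in smooth models (van der Vaart, 1998, Theorem 5.39).

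(b) First let $\dim\bar{\mathcal V}>\dim\mathcal V$. The maximized log-likelihood of $\bar{\mathcal V}$ is at most that of the saturated multinomial model, which is $\ell_N(\psi^*)+O_p(1)$. Its penalty exceeds that of $\mathcal V$ by at least $\log N$. Hence it is selected with probability tending to zero.

Now let $\dim\bar{\mathcal V}\le\dim\mathcal V$, and suppose the two Zariski closures differ. Both closures are irreducible, since both structures are polynomial images of open sets. Hence some polynomial vanishes on $\bar{\mathcal V}$ but not on $\mathcal V$, and generically $\Gamma(\omega^*)\notin\bar{\mathcal V}$. By Theorem 2, no parameter of this candidate gives the true law. By compactness, its Kullback–Leibler divergence from the true law is bounded away from zero. Its maximized log-likelihood therefore falls short of $\ell_N(\psi^*)$ by an amount of order $N$, which dominates the difference in penalties. ∎
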